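\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{$k$-Systems of Arcs on Spheres with Prescribed Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix two distinct punctures of an $n$-punctured sphere. We show that, for every $k$ and all sufficiently large $n$, a largest family of pairwise non-homotopic simple arcs that join these punctures and pairwise cross at most $k$ times has exactly $\binom{n+k-2}{k+1}$ members. For $k\le 4$ we obtain this for all $n\ge 3$. The formula was previously known for $k\le 2$. The proof rests on an operation that trades a puncture for a crosscap and lowers $k$ by one.
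\end{abstract}

\maketitle

\section{Introduction}

A family $\A$ of essential simple arcs on a punctured surface $S$ is a \emph{$k$-system} if its members are pairwise non-homotopic and pairwise cross at most $k$ times. We study $k$-systems on spheres whose arcs all join two given distinct punctures $p,q$. The first nontrivial sphere can be handled directly.

\begin{remark}\label{four}
If $S$ is a $4$-punctured sphere and the arcs of $\A$ join $p$ and $q$, then $|\A|\le k+2$. Indeed, view $S$ as the quotient of $\R^2-\Z^2$ by the half-turns about the points of $\Z^2$, with $p,q$ the images of $(0,0),(1,0)$. The arcs joining $p$ and $q$ are the images of the segments from $(0,0)$ to $(a,2b)$, where $(a,b)$ is a primitive vector with $a$ odd, determined up to sign. The arcs given by vectors $x\ne\pm y$ cross $|\det(x,y)|-1$ times.

Assume $|\A|\ge2$, and choose vectors $v,w$ representing arcs of $\A$ with $D=|\det(v,w)|$ maximal. As $D\le k+1$, it suffices to show that $x\mapsto|\det(v,x)|\in\{0,\dots,D\}$ is injective on $\A$. If it is not, we can choose signs so that $\det(v,x)=\det(v,y)$ with $x\neq\pm y$. Then $x-y=\ell v$ with $\ell$ even and nonzero. Since $|\ell|D=|\det(x,w)-\det(y,w)|\le 2D$, we get $|\ell|=2$ and $\det(x+y,w)=0$. Thus $(x+y)/2=y\pm v$, whose first entry is even, equals $mw$ for an even integer $m$. Now $|m|D=|\det(v,x)|\le D$ forces $m=0$, so $x=-y$, a contradiction. The vectors $(1,0),\dots,(1,k+1)$ show that the bound is attained.
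\end{remark}

The study of $k$-systems goes back to Juvan, Malni\v{c}, and Mohar \cite{JMM}, who bounded their size on a fixed surface. Przytycki showed that the largest $k$-system of arcs on an oriented surface of Euler characteristic $\chi<0$ has size of order $|\chi|^{k+1}$, and that for $k=1$ the size is $2|\chi|(|\chi|+1)$ \cite[Theorems~1.5 and~1.2]{P}. On spheres, Smith and Przytycki found the maximum for $2$-systems with arbitrary endpoints \cite{SP}, and Bar-Natan found it for $2$-systems with all ends at one puncture \cite{BN}. Related bounds for drawings of multigraphs were given by Gir\~ao, Illingworth, Scott, and Wood \cite{GISW}. For two prescribed endpoints, the known exact results are the following.

\begin{theorem}[{\cite[Theorem~1.7]{P}, \cite[Remark~1.1 and Theorem~1.3]{D}}]\label{known}
Let $p,q$ be distinct punctures of an $n$-punctured sphere, $n\ge3$. For $k=0,1,2$, the largest $k$-system of arcs joining $p$ and $q$ has size $n-2$, $\binom{n-1}{2}$, $\binom n3$, respectively.
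\end{theorem}

The case $k=1$ is due to Przytycki and the case $k=2$ to Douba. For $k\ge3$, to our knowledge, only the order of growth in $n$ was known. Our main result determines the maximum.

\begin{theorem}\label{main}
For each $k\ge0$ there is a constant $n_0(k)$ with the following property. If $p,q$ are distinct punctures of an $n$-punctured sphere and $n\ge n_0(k)$, then the largest $k$-system of arcs joining $p$ and $q$ has size
\[
\binom{n+k-2}{k+1}.
\]
For $k\le4$ one can take $n_0(k)=3$. For $k\ge5$ one can choose $n_0(k)$ so that every such system of maximum size is \emph{layered}: there are $n-3$ disjoint, pairwise non-homotopic, nonperipheral simple closed curves separating $p$ from $q$, each of which crosses every arc of the system once.
\end{theorem}

The lower bound holds for all $n\ge3$ and all $k$, and so does the upper bound for layered systems. By Remark~\ref{four}, the formula is also correct for $n=4$ and all $k$. We expect it to hold without restriction, but we have not proved this. The cases $k\ge5$, $5\le n<n_0(k)$ remain open, and the constant $n_0(k)$ given by our argument is very large.

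\subsection*{Organization}
In Section~\ref{example} we construct a $k$-system of the required size and bound the size of layered systems. For the general upper bound we follow \cite[Section~5]{P} and \cite{D} in forgetting a puncture $r$ and counting the resulting coincidences by means of arcs that pass through $r$. The new step is to replace $r$ by a crosscap. The arcs through $r$ then become a $(k-1)$-system $\A_r$ on a surface $\hat S$ of the same Euler characteristic. In Section~\ref{fibers} this gives a Pascal-type recursion, analogous to the one behind the Sauer--Shelah lemma \cite{Sa,Sh}.

The recursion stops when no puncture is left to forget. For $k\le 4$ we can treat the terminal cases directly. For larger $k$ we use a rigidity statement instead. Call a system \emph{full} if it has the size predicted by Theorem~\ref{main} (see Section~\ref{definitions} for precise definitions).

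\begin{lemma}\label{rigid}
Let $\A$ be a $k$-system with $k\ge2$. If $\A_r$ is a full layered $(k-1)$-system, then $\A$ is layered.
\end{lemma}

Consequently, each time we forget a puncture, either the system is layered or the recursion holds with a gain of at least one. With enough punctures these gains outweigh any error in the terminal cases. Section~\ref{ones} treats $1$-systems, where the induction starts. Lemma~\ref{rigid} is proved in Section~\ref{proofrigid} and Theorem~\ref{main} in Section~\ref{proofmain}.

\section{Definitions}\label{definitions}

\subsection{Arc systems}
Let $\Sigma$ be a closed connected surface, orientable or not. Let $S$ be obtained from $\Sigma$ by removing two points $p,q$ and finitely many other points, the \emph{free punctures}. We write $N=-\chi(S)$ and assume $N\ge1$. Thus $N$ is the number of free punctures plus the Euler genus $2-\chi(\Sigma)$. For the $n$-punctured sphere, $N=n-2$.

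Unless other ends are specified, an \emph{arc} is a simple arc from $p$ to $q$. A \emph{curve} is a simple closed curve bounding no disc, once-punctured disc, or M\"obius band. We identify homotopic arcs or curves, and usually represent them by geodesics for a complete hyperbolic metric of finite area. We write $\iota(\cdot,\cdot)$ for the number of transverse crossings of the geodesics, which is the least possible. If $x$ is a point of an arc $\alpha$, then $(px)_\alpha$ is the segment of $\alpha$ from $p$ to $x$. We use two standard facts (see \cite{E} and \cite[Section~1.2]{FM}). Transverse arcs are in minimal position if and only if they bound no empty bigon or half-bigon, and disjoint homotopic arcs bound an empty strip.

Two arcs are \emph{homologous} if their union is trivial in $H_1(\Sigma;\Z/2)$, or equivalently if every closed loop in $S$ crosses them with the same parity. On a sphere this is automatic. From now on, a \emph{$k$-system} is a set of \emph{pairwise homologous} arcs with $\iota(\alpha,\beta)\le k$ for all distinct members $\alpha,\beta$. In particular, a $(-1)$-system has at most one member. Set
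\[
B(N,k)=\binom{N+k}{k+1},\qquad\text{so that}\qquad B(N,k)=B(N-1,k)+B(N,k-1).
\]
A $k$-system is \emph{full} if it has exactly $B(N,k)$ members. It has \emph{type} $j$ if $\Sigma$ has Euler genus $j$ and there are disjoint one-sided curves $\mu_1,\dots,\mu_j$, each crossing every arc of the system exactly once. Systems of type $0$ are the systems on spheres.

\subsection{Cutting}\label{cutting}
Suppose a nonseparating curve is disjoint from all arcs of a $k$-system. Its complement is a surface with the same $N$ and with one or two new free punctures. On it the arcs form a $k$-system of the same size, with the same intersection numbers.

If $N=1$, then a $k$-system has at most one member. This is clear for the thrice-punctured sphere. The twice-punctured projective plane carries exactly two curves, both one-sided \cite{Sch}, and their mod $2$ homology classes differ by a loop around $p$. The complement of an arc is a M\"obius band, so the arc misses one of these curves and crosses the other an odd number of times. Hence homologous arcs miss the same curve, and cutting along it returns us to the thrice-punctured sphere.

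\subsection{Layerings}
A \emph{layering} of $S$ is a sequence of disjoint curves $c_1,\dots,c_{N-1}$, each separating $p$ from $q$ and numbered starting from $p$, that cut $S$ into $N$ \emph{layers} of Euler characteristic $-1$. Each layer is an annulus with one free puncture or one crosscap. A system is \emph{layered} if there is a layering such that $\iota(\alpha,c_i)=1$ for all its arcs $\alpha$ and all $i$. Arcs crossing $c_1$ once can be \emph{restricted} to the $q$-side of $c_1$, where $c_1$ plays the role of $p$.

\subsection{Pinned arcs and blow-ups}
Let $r$ be a free puncture, and suppose $N\ge2$. Let $\bar S$ be the surface obtained by forgetting $r$, and let $\bar\A$ be the image of a system $\A$ on $\bar S$. Arcs with the same image are \emph{$r$-homotopic}.

A \emph{pinned arc} $\gamma=u\cup v$ consists of disjoint simple arcs $u$ from $p$ to $r$ and $v$ from $r$ to $q$, called its \emph{legs}, taken up to homotopy. Pushing $\gamma$ off $r$ to either side gives two arcs, its \emph{resolutions}. They are distinct, since otherwise $S$ would be a thrice-punctured sphere.

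The \emph{blow-up} $\hat S$ is obtained by replacing a small disc around $r$ with a M\"obius band, whose core we call $\mu$. We identify $\hat S-\mu$ with $S$; in particular $\chi(\hat S)=\chi(S)$. Joining the legs of $\gamma$ across the band by a segment that crosses $\mu$ once gives an arc $\hat\gamma$ on $\hat S$, the \emph{strict transform} of $\gamma$. Such a segment is determined up to isotopy by its endpoints. Conversely, the legs can be read off from the endpoints of a lift of $\hat\gamma$ to the universal cover and the unique lift of $\mu$ that separates them. So $\gamma\mapsto\hat\gamma$ is a bijection from pinned arcs to arcs on $\hat S$ crossing $\mu$ once. We define
\[
\A_r=\{\hat\gamma:\text{ both resolutions of }\gamma\text{ belong to }\A\}.
\]

\section{A $k$-system of maximum size}\label{example}

We realize the $(N+2)$-punctured sphere as the cylinder $\R\times\R/\Z$ punctured at $(1,0),\dots,(N,0)$, with $p$ at $-\infty$ and $q$ at $+\infty$. Given $a\in\Z^{N-1}$, choose integers $f_1,\dots,f_N$ with $f_{i+1}-f_i=a_i$. Let $\alpha_a$ be the image of the graph of a continuous function $F\colon\R\to\R$ with $f_i<F(i)<f_i+1$ for all $i$. (Arcs of this kind also appear in \cite[Example~4.1]{P}.) The algebraic intersection number of $\alpha_a$ with $[i,i+1]\times\{0\}$ is $a_i$, so these arcs are pairwise distinct.

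For $d\in\Z^{N-1}$, put $\|d\|=\sum|d_i|$. Let $\rho(d)$ be the number of maximal blocks of equal sign in the sequence of nonzero entries of $d$.

\begin{lemma}\label{formula}
We have $\iota(\alpha_a,\alpha_b)=\|d\|-\rho(d)$, where $d=a-b$.
\end{lemma}

\begin{proof}
The graphs of $F$ and $G$ meet where $F-G\in\Z$. For generic representatives, $\lfloor F(i)-G(i)\rfloor=f_i-g_i-\epsilon_i$ with $\epsilon\in\{0,1\}^N$, and every $\epsilon$ occurs. For a given $\epsilon$, the least number of crossings is
\[
\sum_i|d_i-(\epsilon_{i+1}-\epsilon_i)|.
\]
Over the span of each block, this sum saves at most $1$ compared with $\sum|d_i|$. We save exactly $1$ per block by letting $\epsilon$ jump once in each block, at a nonzero entry and in the direction of its sign; this is possible because the signs of the blocks alternate. Finally, a pair of graphs with the fewest crossings bounds no empty bigon or half-bigon, since one could be removed by modifying $F$ over an interval.
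\end{proof}

\begin{proposition}\label{lower}
For all $N\ge1$ and $k\ge0$, the $(N+2)$-punctured sphere carries a full $k$-system.
\end{proposition}

\begin{proof}
Let $\sigma_\pm(a)$ be the number of sign changes in $(\pm1,a_1,\dots,a_{N-1})$, with zeros ignored, and put $w(a)=2\|a\|-\sigma_-(a)$. We take the arcs $\alpha_a$ with $w(a)\le k+1$.

The entry $a_i$ contributes $2|a_i|-1$ to $w(a)$ if it produces a sign change, and $2|a_i|$ otherwise. Once $a_1,\dots,a_{i-1}$ are fixed, this contribution takes each nonnegative integer value for exactly one $a_i$. So the number of our arcs is the number of $(N-1)$-tuples of nonnegative integers with sum at most $k+1$, which is $B(N,k)$.

Let $d=a-b\neq0$, and let $m$ be the number of indices with $a_ib_i>0$. Then $\|d\|\le\|a\|+\|b\|-2m$. Deleting these $m$ entries lowers each of $\sigma_-(a)$ and $\sigma_-(b)=\sigma_+(-b)$ by at most $2m$. The remaining nonzero entries of $a$ and of $-b$ have the same signs as the corresponding entries of $d$. Hence
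\[
\sigma_-(a)+\sigma_-(b)\le\sigma_-(d)+\sigma_+(d)+4m=2\rho(d)-1+4m.
\]
By Lemma~\ref{formula}, $2\iota(\alpha_a,\alpha_b)\le w(a)+w(b)-1\le 2k+1$.
\end{proof}

No layered system is larger, on any of our surfaces.

\begin{lemma}\label{layered}
Let $\A$ be a $k$-system layered by $c_1,\dots,c_{N-1}$. Then $|\A|\le B(N,k)$. If $\A$ is full and $N\ge2$, then
\begin{enumerate}[label=(\roman*)]
\item two arcs of $\A$ differ by the $(k+1)$st power of a Dehn twist about $c_1$;
\item the restriction of $\A$ to the $q$-side of $c_1$ is a full layered $k$-system.
\end{enumerate}
\end{lemma}

\begin{proof}
By Section~\ref{cutting}, each layer with a crosscap contains a one-sided curve disjoint from all the arcs. After cutting along these curves, we may assume that $S$ is the punctured cylinder and that $c_i=\{i+\frac12\}\times\R/\Z$. Then $\A=\{\alpha_a:a\in A\}$ for some $A\subset\Z^{N-1}$, and twisting about $c_1$ changes $a_1$ by $1$.

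We induct on $N$, the case $N=1$ being trivial. Let $A_t\subset\Z^{N-2}$ be the set of vectors with at least $t+1$ preimages in $A$ under deletion of the first entry. Write $\phi(d)=\|d\|-\rho(d)$. Since $\phi(x,0)=|x|-1$ for $x\ne0$, the first entries of preimages of one vector differ by at most $k+1$. So $A_t$ is empty for $t>k+1$.

Let $a',b'\in A_t$ be distinct, and suppose the first nonzero entry of $d'=a'-b'$ is positive. Then
\[
\phi(x,d')=\phi(d')+\max(x,-x-1).
\]
As we vary the preimages of $a'$ and $b'$, the largest and smallest differences $x$ of their first entries are at least $2t$ apart. Hence some such $x$ satisfies $x\ge t$ or $x\le-t-1$, and so $\phi(d')\le k-t$. Thus $A_t$ defines a layered $(k-t)$-system, and
\[
|A|=\sum_{t=0}^{k+1}|A_t|\le\sum_{t=0}^{k+1}B(N-1,k-t)=B(N,k).
\]
If equality holds, then $A_{k+1}\ne\emptyset$ and $|A_0|=B(N-1,k)$. These give (i) and (ii).
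\end{proof}

\section{Properties of $r$-homotopic arcs}\label{fibers}

Throughout this section, $N\ge2$ and $r$ is a free puncture. Uniformize $S$ by the upper half-plane so that $\infty$ is a lift of $r$, with stabilizer generated by $z\mapsto z+1$. The \emph{shadow} of a geodesic with two real endpoints is the closed interval between them. The \emph{foot} of a vertical geodesic is its real endpoint.

The vertical lifts of the legs of a pinned arc $\gamma$ have feet $x+\Z$ and $y+\Z$, where $x<y<x+1$. We call $[x,y]$ and $[y,x+1]$, up to integer translation, the \emph{intervals} of $\gamma$. Either interval determines $\gamma$. The geodesic whose shadow is an interval $I$ of $\gamma$ projects to a resolution $\gamma_I$.

Let $\delta$ be a finite collection of simple geodesics, closed or joining punctures, no two of which cross. Repetitions are allowed. We say that $\delta$ \emph{covers} $I$ if some lift of $\delta$ has a shadow that properly contains $I$. Let $e_I(\delta)$ be the number of vertical lifts of $\delta$ with foot in the interior of $I$.

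\begin{lemma}\label{shadows}
Let $I$ be an interval of a pinned arc $\gamma=u\cup v$.
\begin{enumerate}[label=(\roman*)]
\item We have $\iota(\gamma_I,\delta)\le\iota(u,\delta)+\iota(v,\delta)+e_I(\delta)$, with equality if and only if $\delta$ does not cover $I$.
\item If $e_I(\delta)>0$, then $\delta$ does not cover $I$.
\item An arc or a curve $\delta$ covers at most one interval of $\gamma$. Hence
\[
\max_I\iota(\gamma_I,\delta)=\iota(u,\delta)+\iota(v,\delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ideal triangle spanned by $\infty$ and the endpoints of $I$. The numbers $\iota(\gamma_I,\delta)$, $\iota(u,\delta)$, $\iota(v,\delta)$ count the lifts of $\delta$ crossing its three sides. A vertical lift crosses no vertical side, and it crosses the base exactly when it is counted by $e_I(\delta)$. Any other lift crosses the base as often as it crosses the two vertical sides together, unless its shadow properly contains $I$. In that case it crosses a vertical side and misses the base. This proves (i). A lift whose shadow contains $I$ would cross any lift counted by $e_I(\delta)$, which proves (ii).

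For (iii), note that every shadow of $\delta$ has length less than $1$. Indeed, a lift does not cross its translate by $1$, nor does it share an endpoint with that translate, since $\delta$ is closed or joins distinct punctures. Suppose that shadows $J,J'$ properly contain $[x,y]$, $[y,x+1]$, respectively. Then the interior of $J'$ meets $J$ or $J+1$. Overlapping shadows of $\delta$ are nested, so some shadow contains $[x,x+1]$ or $[y,y+1]$, a contradiction.
\end{proof}

Let $G$ be the graph whose vertices are the arcs on $S$ and whose edges are the pinned arcs, each joining its two resolutions. Part (i) of the next lemma is the analogue for arcs of a theorem of Kent, Leininger, and Schleimer \cite[Theorem~7.1]{KLS}. Part (ii) extends \cite[Lemma~4.6]{D}.

\begin{lemma}\label{tree}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The graph $G$ is a forest whose components are the $r$-homotopy classes.
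\item For any arc or curve $\delta$, the maximum of $\iota(\cdot,\delta)$ on an embedded path in $G$ is attained at an endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjacent arcs are $r$-homotopic. Conversely, let $\alpha,\beta$ be distinct and $r$-homotopic. If they are disjoint, they bound an empty strip in $\bar S$. This strip contains $r$, so they are adjacent. Otherwise they bound an empty bigon or half-bigon in $\bar S$, which again contains $r$. Pushing $\alpha$ across it gives a neighbor of $\alpha$ that crosses $\beta$ fewer times. By induction, $\alpha$ and $\beta$ lie in one component.

Now let $\alpha_0,\alpha_1,\alpha_2$ be joined by distinct consecutive edges $\gamma,\gamma'$. Let $I,J$ be the intervals of $\gamma$ and $I',J'$ those of $\gamma'$, named so that
\[
\gamma_J=\alpha_0,\qquad\gamma_I=\alpha_1=\gamma'_{I'},\qquad\gamma'_{J'}=\alpha_2.
\]
Both $I$ and $I'$ are shadows of $\alpha_1$. They are distinct modulo $\Z$, and $\alpha_1$ covers neither of them, because it misses all four legs. So their interiors are disjoint modulo $\Z$, and $J$ contains a translate of $I'$. The containment is proper since $\gamma\neq\gamma'$.

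If $\iota(\alpha_0,\delta)<\iota(\alpha_1,\delta)$, then $\delta$ covers $J$ by Lemma~\ref{shadows}(i), and therefore covers $I'$. The arc $\delta=\alpha_0$ covers $I'$ as well. In both cases $\delta$ does not cover $J'$, so $\iota(\alpha_1,\delta)<\iota(\alpha_2,\delta)$. Thus, along a path without backtracking, once $\iota(\cdot,\delta)$ increases it keeps increasing. This proves (ii). Moreover, $\iota(\cdot,\alpha_0)$ is positive from the third vertex on, so such a path never returns to its initial vertex $\alpha_0$. Since $G$ has no loops, it is a forest.
\end{proof}

\begin{lemma}\label{transform}
For distinct pinned arcs $\gamma,\gamma'$, we have
\[
\iota(\hat\gamma,\hat\gamma')=\max_{I,I'}\iota(\gamma_I,\gamma'_{I'})-1.
\]
\end{lemma}

\begin{proof}
Draw $\hat\gamma,\hat\gamma'$ in minimal position, crossing $\mu$ once each and at different points. Collapsing $\mu$ to $r$ creates one transverse crossing, and pushing the arcs off $r$ creates no more. So the left side is at least the right side.

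For the converse, let $\gamma=u\cup v$ and $\gamma'=u'\cup v'$, and put $X=\iota(u,\gamma')+\iota(v,\gamma')$. Choose an interval $I$ of $\gamma$ for which $e=e_I(\gamma')$ is largest. Then $e\in\{1,2\}$, because $\gamma\ne\gamma'$. By Lemma~\ref{shadows}(i) and (ii),
\[
\iota(\gamma_I,u')+\iota(\gamma_I,v')=X+e.
\]
By Lemma~\ref{shadows}(iii), some resolution of $\gamma'$ crosses $\gamma_I$ exactly $X+e$ times.

If $e=1$, then either the legs of $\gamma$ and $\gamma'$ alternate around $r$, or one leg is shared. In the second case we replace it by two parallel copies, ordered so that the legs alternate. Alternating pairs of boundary points of a M\"obius band are joined by disjoint segments crossing the core once. If $e=2$, the segments can be drawn with one crossing. In both cases $\iota(\hat\gamma,\hat\gamma')\le X+e-1$.
\end{proof}

We can now prove the recursion.

\begin{proposition}\label{pascal}
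Let $\A$ be a $k$-system on $S$, where $k\ge0$.
\begin{enumerate}[label=(\roman*)]
\item The set $\A_r$ is a $(k-1)$-system on $\hat S$, and $\iota(\beta,\hat\gamma)\le k$ for all $\beta\in\A$ and $\hat\gamma\in\A_r$.
\item There is a $k$-system $\A^+\supset\A$ such that $|\A^+|=|\bar\A|+|\A^+_r|$.
\item If $\A$ has type $j$, then $\bar\A$ and $\A^+$ have type $j$, while $\A_r$ and $\A^+_r$ have type $j+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The arcs of $\A_r$ cross $\mu$ once, and they cross each loop in $S$ with the same parity as the arcs of $\A$. So they are pairwise homologous. The bounds in (i) follow from Lemma~\ref{transform} and Lemma~\ref{shadows}(iii).

Let $\A^+$ consist of the vertices on all embedded paths in $G$ with both endpoints in $\A$. Applying Lemma~\ref{tree}(ii) twice, we see that $\A^+$ is a $k$-system. It spans a forest with $|\bar\A|$ components and $|\A_r^+|$ edges, which gives (ii).

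For (iii), each $\mu_i$ crosses the arcs of $\A^+$ at most once by Lemma~\ref{tree}(ii), and those of $\A^+_r$ at most once by Lemma~\ref{shadows}(iii). The same is clear for $\bar\A$. By parity, all these intersection numbers equal $1$. On $\hat S$ we put $\mu_{j+1}=\mu$.
\end{proof}

\section{1-Systems on surfaces with crosscaps}\label{ones}

We prove two bounds for $1$-systems. Proposition~\ref{base} starts the induction for large $n$, and Proposition~\ref{small} settles terminal cases for $k\le4$. Both rely on a description of $0$-systems.

\begin{lemma}\label{zero}
A $0$-system has at most $N$ arcs. If it is full and $N\ge2$, then it cuts $S$ into $N$ strips, each of which is a once-punctured disc or a M\"obius band bounded by two arcs consecutive at $p$.
\end{lemma}

\begin{proof}
Suppose there are $M\ge2$ arcs. Two arcs that are consecutive at $p$ together separate $\Sigma$, since they are homologous, and one side contains no other arc. So the complement of the system has $M$ components, and their Euler characteristics sum to $M-N$. None is a disc, so each has Euler characteristic at most $0$. Both claims follow.
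\end{proof}

Suppose that $N\geq2$ and that $\gamma_i=u_i\cup v_i$, for $i\in\Z/N$, are pinned arcs whose strict transforms form a full $0$-system, numbered in cyclic order. The curve $\mu$ crosses the strip between $\hat\gamma_i$ and $\hat\gamma_{i+1}$ in a single segment. There are two possibilities.
\begin{itemize}
\item The segment is nonseparating. Cutting along it gives an ideal \emph{quadrilateral} with vertices $p,r,q,r$ and boundary word $u_iv_{i+1}v_i^{-1}u_{i+1}^{-1}$.
\item The segment separates. One side is a disc, so that $u_i=u_{i+1}$ or $v_i=v_{i+1}$. The other side is a \emph{digon} containing one free puncture or one crosscap. Its vertices are $r$ and one of $p,q$.
\end{itemize}
Thus the legs cut $S$ into quadrilaterals and digons. As we travel along $\mu$, the side on which the legs $u_i$ lie changes exactly in the strips of the first kind. Since $\mu$ is one-sided, the number of quadrilaterals is odd, say $2h+1$.

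Let $S^\circ$ be obtained by cutting $S$ along the cores of the crosscaps in the digons. Let $S^*$ be obtained from $S^\circ$ by forgetting all free punctures except $r$. On $S^*$ the digons collapse, and $2h+1$ distinct pinned arcs remain. After renumbering, $S^*$ is glued from quadrilaterals $Q_i$, for $i\in\Z/(2h+1)$, with the boundary words above. In particular, $S^*$ and $S^\circ$ are orientable of genus $h$.

\begin{lemma}\label{quadrilaterals}
Suppose $h\ge1$. Let $\beta$ be an arc on $S^*$ that is homologous to the resolutions of the $\gamma_i$ and crosses each $\gamma_i$ at most once. Then $\beta$ is one of these resolutions.
\end{lemma}

\begin{proof}
Let $\kappa_i$ be the diagonal of $Q_i$ joining its two corners at $r$. It separates $p,u_i,u_{i+1}$ from $q,v_i,v_{i+1}$ in $Q_i$. The legs leave $r$ in the cyclic order $u_1,v_2,u_3,\dots,u_{2h+1},v_1,u_2,\dots,v_{2h+1}$, so the closed loop $\kappa_i$ crosses every $\gamma_l$ exactly once, at $r$. Hence $\beta$ crosses each $\kappa_i$ an odd number of times, and in particular visits every $Q_i$.

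Since $\beta$ crosses each $\gamma_i$ at most once, it runs through the $Q_i$ in cyclic order, and only the first of them could be visited twice. The first segment of the geodesic $\beta$ runs from $p$ to a $v$-leg, and the last from a $u$-leg to $q$. Each of these segments crosses a diagonal once, so they lie in different quadrilaterals. Thus every $Q_i$ is visited once, and $\beta$ crosses $v$-legs and $u$-legs alternately. This is the crossing sequence of an arc that follows some $u_i$, makes a half-turn about $r$, and follows $v_i$.
\end{proof}

We also need a consequence of Douba's theorem on corners of annular diagrams.

\begin{lemma}\label{planar}
Every $1$-system on a punctured sphere is layered.
\end{lemma}

\begin{proof}
This is clear for a single arc. If there are at least two arcs, then by \cite[Corollary~5.3]{D} some free puncture lies in a complementary component of the system adjacent to $p$. Join it to $p$ inside this component, and let $c_1$ bound a neighborhood of the joining path. Each arc crosses $c_1$ once. Now restrict to the $q$-side of $c_1$ and induct on $N$.
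\end{proof}

\begin{proposition}\label{base}
Let $\A$ be a $1$-system such that $\A_r$ is a full $0$-system for some free puncture $r$. Then $|\A|\le B(N,1)$. If $\A$ is full and has type $j\ge4$, then it is layered.
\end{proposition}

\begin{proof}
We apply the description above to $\A_r$. By Lemma~\ref{shadows}(iii), each $\beta\in\A$ crosses each $\gamma_i$ at most once.

\step{Step 1. The system $\A$ lies on $S^\circ$.}
An arc $\beta\in\A$ crosses the boundary of a digon at most twice, and has at most one end in it. So it meets the digon in at most one segment. If the digon contains a crosscap with core $\nu$, then this geodesic segment crosses $\nu$ at most once. But $\nu$ misses the $\gamma_i$, so $\iota(\beta,\nu)$ is even. Hence $\beta$ misses $\nu$.

If $h=0$, then $S^\circ$ is a punctured sphere, and $\A$ is layered on $S^\circ$ by Lemma~\ref{planar}. Restoring the crosscaps gives a layering of $S$, and Lemma~\ref{layered} gives the bound. From now on we assume $h\ge1$.

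\step{Step 2. We have $|\A|\le B(N,1)-(h-1)(2h+1)$.}
Pass from $S^\circ$ to $S^*$ by forgetting punctures one at a time. By Proposition~\ref{pascal} and Lemma~\ref{zero}, forgetting a puncture of a surface of Euler characteristic $-m$ loses at most $m$ arcs. At most $4h+2$ arcs remain on $S^*$, by Lemma~\ref{quadrilaterals}. Therefore
\[
|\A|\le 4h+2+\sum_{m=2h+2}^{N}m=B(N,1)-(h-1)(2h+1).
\]

It remains to rule out the case that $h=1$ and $\A$ is full of type $j\ge4$. In that case $S^\circ$ is a punctured torus, obtained by cutting along $j-2$ one-sided curves $\nu_1,\dots,\nu_{j-2}$. Let $\mu_1,\dots,\mu_j$ be the curves in the definition of type.

\step{Step 3. If $\mu_i$ crosses $\nu_l$, then it does so once, it crosses no other $\nu_{l'}$, and it is not homologous to $\nu_l$ in $\Sigma$.}
Let $t$ be the puncture of $S^\circ$ arising from $\nu_l$. In Step 2 we may forget $t$ first, and equality must hold at each stage. So $\A_t$ is a full $0$-system on the blow-up of $S^\circ$ at $t$. The legs of the corresponding pinned arcs cut $S^\circ$ into three quadrilaterals and some once-punctured digons.

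The curves $\nu_1,\dots,\nu_{j-2}$ cut $\mu_i$ into essential arcs of $S^\circ$ ending at free punctures. Let $\delta$ be the collection of their geodesic representatives. It has a positive even number of ends at $t$, and it crosses each arc of $\A$ at most once. Let $\gamma=u\cup v$ be a pinned arc with $\hat\gamma\in\A_t$. For an interval $I$ of $\gamma$ with $e_I(\delta)>0$, Lemma~\ref{shadows} gives
\[
1\ge\iota(\gamma_I,\delta)=\iota(u,\delta)+\iota(v,\delta)+e_I(\delta).
\]
So $\delta$ has exactly two ends at $t$, one on each side of $\gamma$, and it misses the legs of $\gamma$.

This holds for all such $\gamma$. Since $\mu_i-\nu_l$ is connected, $\delta$ lies in a single quadrilateral or digon, and it reaches $t$ in two different corners. A digon has only one corner at $t$, so $\delta$ is a diagonal of a quadrilateral. This gives the first two claims. For the third, take the diagonals from $p$ to $q$ in this quadrilateral and in another one. They form a loop in $\Sigma$ that crosses $\mu_i$ once and misses $\nu_l$.

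\step{Step 4. Conclusion.}
The $\mu_i$ form an orthonormal basis for the intersection form on $H_1(\Sigma;\Z/2)$. By Step 3, $\nu_l$ is therefore homologous to the sum of the $\mu_i$ that cross it. Their number is odd, as $\nu_l$ is one-sided, and by Step 3 it is not $1$. Each $\mu_i$ crosses at most one $\nu_l$, so $3(j-2)\le j$. This contradicts $j\ge4$.
\end{proof}

\begin{proposition}\label{small}
If $N\le3$, then every $1$-system has at most $B(N,1)$ arcs.
\end{proposition}

\begin{proof}
We induct on $N$, the case $N=1$ being known. If $S$ has a free puncture, we apply Proposition~\ref{pascal} and Lemma~\ref{zero}. If a nonseparating curve misses all the arcs, we first cut along it. So suppose that neither happens, that $N\in\{2,3\}$, and that $|\A|\ge4$. We derive a contradiction. Perturb the geodesics to remove triple points. All their complementary regions in $\Sigma$ are discs, and by Lemma~\ref{zero} some two arcs cross.

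Since the arcs are homologous, we have two parity rules.

\emph{Sector rule.} Let $\alpha,\beta\in\A$ cross at $x$. Then the other arcs that cross exactly one of $(px)_\alpha$, $(px)_\beta$ are precisely those leaving $p$ in one of the two sectors bounded by $\alpha$ and $\beta$. To see this, push the loop $(px)_\alpha\cup(px)_\beta$ off $p$ and compare parities.

\emph{Coloring rule.} The complement of three arcs $\alpha_1,\alpha_2,\alpha_3\in\A$ can be colored by the four elements of $(\Z/2)^3/\langle(1,1,1)\rangle$ so that crossing $\alpha_i$ adds the $i$th basis vector. The four quadrants at a crossing have distinct colors, as do the three sectors at $p$ and the three sectors at $q$.

We say that pairwise crossing arcs $\alpha_1,\alpha_2,\alpha_3$ form a \emph{directed triangle} if each $\alpha_i$ meets $\alpha_{i+1}$ before $\alpha_{i-1}$, with indices taken modulo $3$.

\step{Case 1: There is no directed triangle.}
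Consider pairs $(\alpha,\beta)$ such that the first crossing $x$ on $\alpha$ is with $\beta$. Let $X$ be the set of arcs that $\beta$ meets before $x$, and choose the pair with $|X|$ least. By the sector rule, $X$ is the set of arcs in one sector between $\alpha$ and $\beta$.

We claim that an arc $\eta\in X$ meets only arcs of $X$ before its crossing $z$ with $\beta$. It does not meet $\alpha$ before $z$, or else $\alpha,\beta,\eta$ would form a directed triangle. So the sector rule at $z$ selects the sector between $\beta$ and $\eta$ that does not contain $\alpha$. All arcs in this sector lie in $X$, and so do all arcs crossing $(pz)_\beta$. The claim follows.

Suppose $X\ne\emptyset$. Let $\delta$ be the first arc met by $\beta$, and let $\epsilon$ be the first arc met by $\delta$. By minimality $\epsilon\ne\beta$, so $\epsilon\in X$ by the claim. Since $\beta,\delta,\epsilon$ do not form a directed triangle, $\epsilon$ meets $\delta$ before $\beta$. By the claim, all arcs that $\epsilon$ meets before $\delta$ lie in $X-\{\delta\}$. So the pair $(\delta,\epsilon)$ contradicts minimality.

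Hence $X=\emptyset$, and one sector between $\alpha$ and $\beta$ contains no arc. Apply the coloring rule to $\alpha,\beta$, and any third arc. The color of this sector borders both $(px)_\alpha$ and $(px)_\beta$, so it is the color of the quadrant between them at $x$. The region containing the sector is therefore bounded by these two segments. It is a disc, and so it is an empty half-bigon, a contradiction.

\step{Case 2: The arcs $\alpha_1,\alpha_2,\alpha_3$ form a directed triangle.}
Their crossings divide each $\alpha_i$ into consecutive segments $\alpha_i^1,\alpha_i^2,\alpha_i^3$. Two colors border $\alpha_i^1$ and $\alpha_i^3$, and the other two border $\alpha_i^2$. So the color that is absent at $p$ is bounded by the triangle formed by the middle segments. The color of the sector between $\alpha_1$ and $\alpha_2$ is bounded by a pentagon, made of the two paths
\begin{equation}\label{pentagon}
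\alpha_1^1\,\alpha_2^3\qquad\text{and}\qquad\alpha_2^1\,\alpha_3^2\,\alpha_1^3
\end{equation}
from $p$ to $q$. The other two colors are bounded by similar pentagons. Thus there are four regions, each with one boundary component. The graph $\alpha_1\cup\alpha_2\cup\alpha_3$ has $5$ vertices and $9$ edges, so the Euler characteristics of the regions sum to $6-N$.

If $N=2$, all four regions are discs. A fourth arc passes through the triangle at most once, cutting off a corner. We push it across that corner, which preserves its number of crossings with each $\alpha_i$. Collapsing the triangle to a new puncture now gives the surface $S^*$ with $h=1$. By Lemma~\ref{quadrilaterals}, the fourth arc is homotopic on $S$ to some $\alpha_i$, a contradiction.

If $N=3$, one region $W$ is a M\"obius band. Its core crosses some $\delta\in\A$, necessarily an even number of times. In minimal position, each segment of $\delta$ in $W$ crosses the core at most once. Moreover, $\delta$ can return to a color only by crossing all three $\alpha_i$. So the first and last segments of $\delta$ both lie in $W$ and cross its core, and hence their endpoints alternate along $\partial W$. By symmetry, we may assume that $W$ is bounded by the paths \eqref{pentagon}. Alternation implies that the first and last crossings of $\delta$ with $\partial W$ lie on the same one of these paths. So $\delta$ crosses both segments in one of the pairs
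\[
(\alpha_1^1,\alpha_2^3),\qquad(\alpha_2^1,\alpha_1^3),\qquad(\alpha_2^1,\alpha_3^2),\qquad(\alpha_3^2,\alpha_1^3).
\]
We apply the sector rule at the three vertices of the triangle, each time comparing $\delta$ with the remaining $\alpha_i$.
\begin{itemize}
\item At $\alpha_1\cap\alpha_2$: the arc $\delta$ crosses both or neither of $\alpha_1^1$ and $\alpha_2^1\alpha_2^2$. This excludes the first two pairs.
\item At $\alpha_2\cap\alpha_3$: it crosses exactly one of $\alpha_2^1$ and $\alpha_3^1\alpha_3^2$. This excludes the third pair.
\item At $\alpha_3\cap\alpha_1$: it crosses exactly one of $\alpha_3^1$ and $\alpha_1^1\alpha_1^2$. This excludes the fourth pair.
\end{itemize}
This contradiction completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{rigid}}\label{proofrigid}

We need a version for arcs of a standard inequality for Dehn twists \cite[Proposition~3.4]{FM}. For arcs, each common end could cost one crossing. The point of part (ii) is that only one of them does.

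\begin{lemma}\label{twist}
Let $c$ be a curve separating $p$ from $q$, and let $\gamma$ be an arc with $\iota(\gamma,c)=1$. Let $\gamma'$ be the image of $\gamma$ under the $t$th power of a Dehn twist about $c$, where $t\ge1$, and let $\mu$ be a curve.
\begin{enumerate}[label=(\roman*)]
\item We have $\iota(\mu,\gamma)+\iota(\mu,\gamma')\ge t\,\iota(\mu,c)$.
\item If $\mu$ lies on the $q$-side of $c$ and crosses $\gamma$, then every arc $\beta$ disjoint from $\mu$ satisfies $\iota(\beta,\gamma)+\iota(\beta,\gamma')\ge t\,\iota(\beta,c)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde c$ be a lift of $c$ to the hyperbolic plane. Identify each of the two open arcs at infinity bounded by its endpoints with $\R$, so that a generator of its stabilizer acts on both by adding $1$. A geodesic crossing $\tilde c$ is then a pair of real numbers, and $(x,y)$ crosses $(x',y')$ exactly when $(x-x')(y-y')<0$. With a suitable choice of generator, $\gamma$ and $\gamma'$ have lifts $(x,y)$ and $(x,y+t)$, where $x$ is a lift of $p$.

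A geodesic $(x',y')$ with $y<y'<y+t$ and $x'\neq x$ crosses one of these two lifts. The lifts of $\mu$ that cross $\tilde c$ form $\iota(\mu,c)$ orbits, and none of them ends at a lift of a puncture. So each orbit contains $t$ such geodesics, which proves (i).

In (ii), a lift of $\mu$ separates $y$ from $\tilde c$. So no lift of $\beta$ that crosses $\tilde c$ ends in $y+\Z$. Hence exactly $t\,\iota(\beta,c)$ lifts $(x',y')$ of $\beta$ have $y<y'<y+t$. The lifts of $\beta$ that end at $x$ form one orbit under the parabolic stabilizer of $x$. If two of them crossed $\tilde c$, then $\tilde c$ would cross its image under a generator of this stabilizer, whereas $c$ is simple. So at most one of our lifts has $x'=x$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
Let $c_1,\dots,c_{N-1}$ be a layering of $\hat S$ for $\A_r$. We regard the arcs of $\A$ as arcs on $\hat S$ disjoint from $\mu$. By Proposition~\ref{pascal}(i), they cross each arc of $\A_r$ at most $k$ times. By Lemma~\ref{layered}(i), there are $\gamma,\gamma'\in\A_r$ that differ by the $k$th power of a Dehn twist about $c_1$.

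\step{Step 1. The curve $\mu$ is disjoint from $c_1$.}
Lemma~\ref{twist}(i) gives $k\,\iota(\mu,c_1)\le2$. Since $k\ge2$ and $\iota(\mu,c_1)$ is even, we have $\iota(\mu,c_1)=0$.

\step{Step 2. If $\mu$ lies on the $q$-side of $c_1$, then each $\beta\in\A$ crosses $c_1$ once.}
Lemma~\ref{twist}(ii) gives $k\,\iota(\beta,c_1)-1\le2k$. So $\iota(\beta,c_1)<3$, and this number is odd.

\step{Step 3. Iteration.}
Steps 1 and 2 used only a full layered $(k-1)$-system, a curve $\mu$ crossing each of its arcs once, and arcs $\beta$ that miss $\mu$ and cross each of its arcs at most $k$ times. In the situation of Step 2, all of this persists when we restrict to the $q$-side of $c_1$, by Lemma~\ref{layered}(ii). We can therefore repeat the two steps until we reach a layer containing $\mu$. If this is the $l$th layer, we obtain $\iota(\beta,c_i)=1$ for all $\beta\in\A$ and $i<l$. Exchanging $p$ and $q$ gives the same for $i\ge l$.

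All the $c_i$ thus lie in $\hat S-\mu=S$. They form a layering of $S$, and each of them crosses every arc of $\A$ once.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Since $B(n-2,k)=\binom{n+k-2}{k+1}$, the lower bound is Proposition~\ref{lower}. We prove the upper bound in two parts.

\begin{proof}[Proof for $k\le4$]
We show that if $j+k\le4$, then every $k$-system $\A$ of type $j$ has at most $B(N,k)$ arcs. The case $j=0$ is the desired bound. We induct on $k$, and for fixed $k$ on $N$. The cases $k=0$ and $N=1$ are Lemma~\ref{zero} and Section~\ref{cutting}.

Let $k\ge1$ and $N\ge2$. If there is a free puncture $r$, then Proposition~\ref{pascal} gives
\[
|\A|\le|\bar\A|+|\A^+_r|\le B(N-1,k)+B(N,k-1)=B(N,k).
\]
Otherwise $N=j$, and $(j,k)$ is one of $(2,1)$, $(3,1)$, $(2,2)$. Proposition~\ref{small} covers the first two.

In the last case, view $S$ as the blow-up of $S-\mu_2$. The arcs of $\A$, which we may assume nonempty, are the strict transforms of $|\A|$ distinct edges of the forest $G$ of Lemma~\ref{tree}. These edges have at least $|\A|+1$ endpoints. By Lemma~\ref{transform}, the endpoints form a $3$-system, which has type $1$. Repeating this with $\mu_1$ gives a $4$-system with at least $|\A|+2$ arcs on the $4$-punctured sphere. By Remark~\ref{four}, $|\A|\le4=B(2,2)$.
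\end{proof}

\begin{proof}[Proof for $k\ge5$]
Fix $K\ge5$. We prove the following statement for $k=1,\dots,K$ by induction on $k$. The case $k=K$ is the theorem for $K$-systems.
\begin{quote}
For all sufficiently large $N$, every $k$-system of type $K-k$ has at most $B(N,k)$ arcs, and is layered if it is full.
\end{quote}

First, there is an $N_1>K$ such that the following hold whenever $N\ge N_1$.
\begin{enumerate}[label=(\alph*)]
\item Every $(k-1)$-system of type $K-k+1$ has at most $B(N,k-1)$ arcs.
\item If $\A$ is a $k$-system of type $K-k$ and $\A_r$ is full, then $|\A|\le B(N,k)$, and $\A$ is layered if it is full.
\end{enumerate}
For $k=1$ these are Lemma~\ref{zero} and Proposition~\ref{base}, since $K-1\ge4$. For $k\ge2$, statement (a) is part of the induction hypothesis. In (b), the induction hypothesis shows that $\A_r$ is layered. So $\A$ is layered by Lemma~\ref{rigid}, and Lemma~\ref{layered} bounds its size.

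Let $E(N)$ be the maximum of $|\A|-B(N,k)$ over all $k$-systems of type $K-k$ on the surface of Euler characteristic $-N$. It is finite, because $k$-systems on a fixed oriented surface have bounded size \cite[Theorem~1.5]{P}, and we may lift each arc to the orientation double cover if necessary.

Let $\A$ be such a system with $N\ge N_1$. Choose a free puncture $r$, and let $\A^+$ be as in Proposition~\ref{pascal}. If $\A_r^+$ is full, then (b) applied to $\A^+$ shows that $|\A|\le B(N,k)$, and that $\A$ is layered if it is full. If $\A_r^+$ is not full, then (a) gives
\begin{equation}\label{gain}
\begin{split}
|\A|&\le B(N-1,k)+E(N-1)+B(N,k-1)-1\\
&=B(N,k)+E(N-1)-1.
\end{split}
\end{equation}
Hence $E(N)\le\max\{0,E(N-1)-1\}$ for all $N\ge N_1$. It follows that there is an $N_2\ge N_1$ with $E(N)\le0$ for all $N\ge N_2$. For $N>N_2$, a full system cannot satisfy \eqref{gain}, so it is layered. This completes the induction.
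\end{proof}

\end{document}
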